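# Large Partial Spreads and Partial Ovoids in Finite Classical Polar Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A partial spread of a finite classical polar space is a set of pairwise disjoint generators, and a partial ovoid is a set of pairwise non-collinear points. We construct partial spreads with $q^4+1$ lines in $H(4,q^2)$ for every prime power $q$, and with more than $(p/6)^{3/2}$ lines in $Q(4,p)$ for every prime $p$. To our knowledge, the best previous exponents were $3$ and $1$. For fixed odd $q=p^h$ we also construct partial ovoids of $W(2d-1,q)$ of size $d^{h(p-1)/2-o(1)}$, so the exponent in the Blokhuis–Moorhouse bound is correct up to a factor of $2$.

## 1. Introduction

A *partial spread* of a polar space is a set of pairwise disjoint generators. It is a *spread* if it covers every point. The systematic study of spreads in finite classical polar spaces goes back to Thas [15], and the existence problem is still not fully solved [6, 16]. In rank $2$ the following is known.

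**Theorem 1.1** ([11, 3.4.1]). *The polar spaces $W(3,q)$ and $Q^-(5,q)$ have spreads. The polar space $Q(4,q)$ has a spread if and only if $q$ is even. The polar space $H(3,q^2)$ has no spread.*

Apart from the grid $Q^+(3,q)$, the only space missing from this list is $H(4,q^2)$. A spread of it would have $q^5+1$ lines. Only the case $q=2$ has been decided, in the negative, by a computer search of Brouwer (see [11]).

The problem is closely related to Erdős–Ko–Rado sets (*EKR sets*). In the *disjointness graph* of a polar space, two generators are adjacent if they are disjoint. Its cocliques are the EKR sets and its cliques are the partial spreads. For most polar spaces, eigenvalue methods determine the largest cocliques, as shown by Pepe, Storme, and Vanhove [12]. Ihringer [9] did the same for cross-intersecting pairs. Both results cover $H(4,q^2)$ and $Q(4,q)$. For the cliques of these two graphs ($q$ odd in the second case), even the order of magnitude is unknown.

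For $H(4,q^2)$, one obtains $q^3+1$ disjoint lines by intersecting a partial spread of $H(5,q^2)$ from [1] with a hyperplane. We know of no earlier construction that improves on this by more than a logarithmic factor. Theorem 3.5 gives $q^4+1$ disjoint lines for every $q$.

For $Q(4,q)$ with $q$ odd, Tallini [14] proved the upper bound $q^2-q+1$. Ceria, De Beule, Pavese, and Smaldore [3] found examples with about $q^{3/2}/3$ lines when $q$ is a square not divisible by $3$. Their construction needs a subfield. For primes $p$, the examples known to us have linear size up to logarithmic factors. Theorem 5.1 gives more than $(p/6)^{3/2}$ lines for every prime $p$.

Partial spreads of $Q(4,q)$ are equivalent to partial ovoids of $W(3,q)$, so it is natural to consider partial ovoids of $W(2d-1,q)$ as well. For $q=p$ these correspond to sets of pairwise non-commuting elements of an extraspecial $p$-group [4]. If $q=p^h$ is fixed and $d$ grows, the classical examples have size of order $d^{h\log_2 p}$, while the upper bound of Blokhuis and Moorhouse [2] has order $d^{h(p-1)}$. Theorem 5.3 shows that the true exponent is linear in $p$. If instead $d$ is fixed and $q=p$ grows, Corollary 5.4 raises the exponent of $p$ from order $\log d$ to order $d^{1/3}/\log d$.

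We do not decide whether $H(4,q^2)$ has a spread, and we prove no new upper bounds. The remaining gaps are listed in Section 6.

## 2. Projective Spaces & Polar Spaces

General references are [7] and [11]. All dimensions are vector space dimensions, so points have dimension $1$ and lines have dimension $2$.

The Hermitian polar space $H(4,q^2)$ consists of the totally isotropic points and lines of a non-degenerate Hermitian form on $\mathbb F_{q^2}^5$. Its generators are its lines. It has $(q^5+1)(q^2+1)$ points, so a partial spread has at most $q^5+1$ lines.

The symplectic polar space $W(2d-1,q)$ is defined by a non-degenerate alternating form $B$ on $\mathbb F_q^{2d}$. A *partial ovoid* of it is a set of points $\langle v\rangle$ such that $B(v,v')\neq0$ for any two distinct points of the set. A partial ovoid of $W(2d-1,q)$ is also one of $W(2d'-1,q)$ for every $d'\geq d$.

The parabolic quadric $Q(4,q)$ is the point-line dual of $W(3,q)$ [11, 3.2.1]. Hence its partial spreads correspond to the partial ovoids of $W(3,q)$.

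The following two known results serve only for comparison.

**Theorem 2.1** ([2]). *Let $q=p^h$ with $p$ prime. A partial ovoid of $W(2d-1,q)$ has at most $\binom{2d+p-2}{p-1}^h+1$ points.*

**Example 2.2** (see [5]). For odd $t$, the vectors $x\otimes x^q\otimes\cdots\otimes x^{q^{t-1}}$ with $0\neq x\in\mathbb F_{q^t}^2$ give a partial ovoid of $W(2^t-1,q)$ with $q^t+1$ points.

## 3. The Hermitian Polar Space $H(4,q^2)$

Write $\bar a=a^q$ for $a\in\mathbb F_{q^2}$, and write $M^*$ for the conjugate transpose of a matrix $M$. We write vectors of $\mathbb F_{q^2}^5$ as $(u,g,w)$, where $u$ and $w$ are rows of length $2$. We use the non-degenerate Hermitian form
$$B\big((u,g,w),(u',g',w')\big)=uw'^*+wu'^*-g\bar g'.$$
The line $L_\infty=\{(0,0,w)\}$ is totally isotropic. For a column $a$ of length $2$ and a $2\times2$ matrix $M$, put
$$L(a,M)=\{(u,ua,uM):u\in\mathbb F_{q^2}^2\}.$$
This line is disjoint from $L_\infty$. For two such lines we have
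$$B\big((u,ua,uM),(u',u'a',u'M')\big)=uGu'^*,\qquad\text{where } G=M+M'^*-aa'^*.\tag{$*$}$$
In particular, $L(a,M)$ is totally isotropic if and only if $M+M^*=aa^*$.

The construction rests on the fact that the two diagonal entries of $G$ can already certify disjointness.

**Lemma 3.1.** *Let $L(a,M)$ and $L(a',M')$ be totally isotropic, and let $G$ be as in $(*)$. If the two lines meet, then $G_{11}\overline{G_{22}}\in\mathbb F_q$.*

*Proof.* Let $(u,ua,uM)=(u,ua',uM')$ be a common non-zero vector, so that $u=(u_1,u_2)\neq0$. It is orthogonal to both lines. By $(*)$, this gives $uG=0$ and $Gu^*=0$.

Put $n=(u_2,-u_1)^T$. As $uG=0$, both columns of $G$ are multiples of $n$. As $Gu^*=0$, both rows of $G$ are multiples of $n^*$. Hence $G=c\,nn^*$ for some $c\in\mathbb F_{q^2}$. Therefore
$$G_{11}\overline{G_{22}}=(c\bar c)(n_1\bar n_1)(n_2\bar n_2)\in\mathbb F_q.\qquad\square$$

The diagonal entries are governed by the affine Hermitian curve
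$$\mathcal H=\{(a,m)\in\mathbb F_{q^2}^2:m+\bar m=a\bar a\}.$$
For points $P=(a,m)$ and $P'=(a',m')$ of $\mathcal H$, put
$$[P,P']=m+\bar m'-a\bar a'.$$
We call a set $Z\subseteq\mathcal H\times\mathcal H$ *separated* if
$$[P_1,P_1']\,\overline{[P_2,P_2']}\notin\mathbb F_q$$
for all distinct $(P_1,P_2),(P_1',P_2')\in Z$.

**Proposition 3.2.** *If $Z$ is separated, then $H(4,q^2)$ has a partial spread with $q^2|Z|+1$ lines.*

*Proof.* For each $((a_1,m_1),(a_2,m_2))\in Z$ and each $y\in\mathbb F_{q^2}$, take the line $L(a,M)$ with
$$a=\begin{pmatrix}a_1\\a_2\end{pmatrix},\qquad M=\begin{pmatrix}m_1&y\\a_2\bar a_1-\bar y&m_2\end{pmatrix}.$$
Here $M+M^*=aa^*$, so the line is totally isotropic.

Suppose that two of these lines come from distinct elements $(P_1,P_2)$ and $(P_1',P_2')$ of $Z$. Then $G_{ii}=[P_i,P_i']$ for $i=1,2$, whatever the values of $y$ and $y'$. By Lemma 3.1, the lines are disjoint.

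Suppose that they come from the same element of $Z$, with $y\neq y'$. Then
$$M-M'=\begin{pmatrix}0&y-y'\\-\overline{(y-y')}&0\end{pmatrix}$$
is invertible. So $uM=uM'$ forces $u=0$, and the lines are again disjoint.

Adding $L_\infty$ gives the assertion. $\square$

It remains to find separated sets of size $q^2$. The construction depends on the characteristic.

### 3.1. The Case $q$ Odd

**Lemma 3.3.** *If $q$ is odd, then there is a separated set of size $q^2$.*

*Proof.* Homogenizing an irreducible cubic polynomial over $\mathbb F_q$ gives a form
$$f(x_1,x_2)=c_0x_1^3+c_1x_1^2x_2+c_2x_1x_2^2+c_3x_2^3$$
whose only zero in $\mathbb F_q^2$ is $(0,0)$. Define linear forms
$$\lambda_1(x)=c_2x_1+c_3x_2,\qquad\lambda_2(x)=-c_0x_1-c_1x_2,$$
so that $f(x)=\lambda_1(x)x_2^2-\lambda_2(x)x_1^2$.

Choose $\varepsilon\in\mathbb F_{q^2}\setminus\{0\}$ with $\bar\varepsilon=-\varepsilon$. Then $\varepsilon^2\in\mathbb F_q$, and $\{1,\varepsilon\}$ is a basis of $\mathbb F_{q^2}$ over $\mathbb F_q$. For $x\in\mathbb F_q^2$ and $i=1,2$, put
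$$P_i(x)=\big(x_i,\ \tfrac12x_i^2+\varepsilon\lambda_i(x)\big)\in\mathcal H.$$
Let $x\neq x'$ and $\delta=x-x'$. Then
$$[P_i(x),P_i(x')]=\tfrac12\delta_i^2+\varepsilon\lambda_i(\delta).$$
Thus the coefficient of $\varepsilon$ in $[P_1(x),P_1(x')]\,\overline{[P_2(x),P_2(x')]}$ is
$$\tfrac12\big(\lambda_1(\delta)\delta_2^2-\lambda_2(\delta)\delta_1^2\big)=\tfrac12f(\delta)\neq0.$$
So the $q^2$ pairs $(P_1(x),P_2(x))$ form a separated set. $\square$

### 3.2. The Case $q$ Even

**Lemma 3.4.** *If $q$ is even, then there is a separated set of size $q^2$.*

*Proof.* The trace $m\mapsto m+\bar m$ maps onto $\mathbb F_q$. So for each $a\in\mathbb F_{q^2}$ we can choose a point $P_1(a)=(a,m_a)\in\mathcal H$. Squaring is a field automorphism that commutes with conjugation. Hence $P_2(a)=(a^2,m_a^2)$ also lies on $\mathcal H$.

Let $a\neq a'$ and put $\xi=[P_1(a),P_1(a')]$. Then $[P_2(a),P_2(a')]=\xi^2$. By the equation of $\mathcal H$,
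$$\xi+\bar\xi=(a-a')\overline{(a-a')}\neq0.$$
In characteristic $2$ this means that $\xi\notin\mathbb F_q$. Therefore $\xi\,\overline{\xi^2}=(\xi\bar\xi)\,\bar\xi\notin\mathbb F_q$. So the $q^2$ pairs $(P_1(a),P_2(a))$ form a separated set. $\square$

Proposition 3.2 and Lemmas 3.3 and 3.4 together prove our first main result.

**Theorem 3.5.** *For every prime power $q$, the Hermitian polar space $H(4,q^2)$ has a partial spread with $q^4+1$ lines.*

The existence of spreads is also open for $Q^-(9,q)$ with $q$ odd. A spread there would again have $q^5+1$ elements.

**Corollary 3.6.** *For every prime power $q$, the elliptic quadric $Q^-(9,q)$ has a partial spread with $q^4+1$ generators.*

*Proof.* View $\mathbb F_{q^2}^5$ as a $10$-dimensional space over $\mathbb F_q$ with the quadratic form $v\mapsto B(v,v)$. This form is the orthogonal sum of a hyperbolic form in $(u,w)$ and the anisotropic form $-g\bar g$, so it is elliptic. The lines of $H(4,q^2)$ become totally singular subspaces of dimension $4$, that is, generators. $\square$

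## 4. A Lifting Lemma

We now turn a partial ovoid modulo a small integer into a partial ovoid modulo a large prime. The idea of using a modular example as a set of digits is due to Ruzsa [13]. Hunter, Pohoata, Verstraete, and Zhang [8] used lifts of such sets to construct point-line matchings over prime fields. Here the digit expansion takes place in a Heisenberg group.

For $z=(x,y)$ and $z'=(x',y')$ in $\mathbb Z^n\times\mathbb Z^n$, put
$$\omega(z,z')=\sum_{i=1}^n(x_iy_i'-y_ix_i').$$
Let $\Gamma_n=\mathbb Z^{2n}\times\mathbb Z$ be the group with multiplication
$$(z,t)(z',t')=\big(z+z',\ t+t'+\omega(z,z')\big).$$
The inverse of $(z,t)$ is $(-z,-t)$. Let $\tau$ denote the last coordinate. For $g=(z,t)$ and $g'=(z',t')$ we have
$$\tau(g^{-1}g')=t'-t-\omega(z,z').$$
This is the value at $(1,z,t)$ and $(1,z',t')$ of the alternating form
$$B\big((s,z,t),(s',z',t')\big)=st'-ts'-\omega(z,z').$$
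Modulo any prime $p$, this form defines $W(2n+1,p)$.

**Lemma 4.1.** *Let $d\geq2$ and $m\geq2$. Let $D\subseteq\Gamma_{d-1}$ be a set of $K\geq1$ elements such that $\tau(g^{-1}g')\not\equiv0\pmod m$ for all distinct $g,g'\in D$. Put $\gamma=(1+\log_mK)/2$. Then for every prime $p$, the polar space $W(2d-1,p)$ has a partial ovoid with more than*
$$\left(\frac{2p}{(d+1)m^2}\right)^{\gamma}$$
*points.*

*Proof.* If $2p<(d+1)m^2$, a single point suffices. Otherwise, let $s\geq1$ be the largest integer with $(d+1)m^{2s}\leq2p$, and put $R=m^s$.

Reducing modulo $m$, we may assume that all coordinates of the elements of $D$ lie in $\{0,\dots,m-1\}$. The set
$$D'=\{(z,t+mc):(z,t)\in D,\ 0\leq c<m\}$$
has $mK$ elements. The map $\varphi(z,t)=(mz,m^2t)$ is an endomorphism of $\Gamma_{d-1}$. To each word $w=(g_0,\dots,g_{s-1})$ over $D'$ we assign the product
$$\pi(w)=g_0\,\varphi(g_1)\cdots\varphi^{s-1}(g_{s-1}).$$

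*Claim 1. If $w\neq w'$, then $\tau\big(\pi(w)^{-1}\pi(w')\big)\not\equiv0\pmod{R^2}$.*

Let $i$ be the first position in which the two words differ. The first $i$ factors cancel, so
$$\pi(w)^{-1}\pi(w')=\varphi^i(r),\qquad r=\varphi(u)^{-1}\,g_i^{-1}g_i'\,\varphi(u')$$
for some $u,u'\in\Gamma_{d-1}$.

Suppose first that $g_i$ and $g_i'$ come from distinct elements of $D$. All coordinates of $\varphi(u)$ and $\varphi(u')$ are divisible by $m$. Hence
$$\tau(r)\equiv\tau(g_i^{-1}g_i')\not\equiv0\pmod m.$$

Suppose next that they come from the same element of $D$. Then $g_i^{-1}g_i'=(0,mc)$ with $0<|c|<m$. This element is central, so $r=(0,mc)\,\varphi(u^{-1}u')$. Hence $\tau(r)\equiv mc\pmod{m^2}$.

In both cases $m^2$ does not divide $\tau(r)$. So $m^{2i+2}$ does not divide $\tau(\varphi^i(r))=m^{2i}\tau(r)$. As $i<s$, Claim 1 follows.

*Claim 2. The $(mK)^s$ words yield a partial ovoid of the same size.*

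The $z$-coordinates of every $\pi(w)$ lie in $\{0,\dots,R-1\}$. Multiply all $\pi(w)$ from the left by $(z_0,0)$, where every entry of $z_0$ is $-\lfloor R/2\rfloor$. This leaves the quotients $\pi(w)^{-1}\pi(w')$ unchanged, and all $z$-coordinates now have absolute value at most $R/2$. Then replace each last coordinate by its residue in $\{0,\dots,R^2-1\}$. Call the resulting elements $(z_w,t_w)$.

By Claim 1, the integer $t_{w'}-t_w-\omega(z_w,z_{w'})$ is non-zero whenever $w\neq w'$. Its absolute value is less than
$$R^2+2(d-1)\frac{R^2}{4}=\frac{d+1}{2}R^2\leq p.$$
So it is non-zero modulo $p$. Thus the vectors $(1,z_w,t_w)$ are pairwise non-orthogonal over $\mathbb F_p$. In particular, they span distinct points. This proves Claim 2.

Finally, $(mK)^s=(m^{2s})^\gamma$, and the maximality of $s$ gives $m^{2s}>2p/((d+1)m^2)$. $\square$

## 5. The Parabolic Quadric and the Symplectic Polar Space

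### 5.1. The Parabolic Quadric $Q(4,p)$

By Theorem 1.1, $Q(4,2)$ has a spread. Dually, $W(3,2)$ has five pairwise non-collinear points, which form an elliptic quadric. We use its four affine points as digits.

**Theorem 5.1.** *For every prime $p$, the parabolic quadric $Q(4,p)$ has a partial spread with more than $(p/6)^{3/2}$ lines. Equivalently, $W(3,p)$ has a partial ovoid with more than $(p/6)^{3/2}$ points.*

*Proof.* Put $Q(x,y)=x^2+xy+y^2$ and
$$D=\{(z,Q(z)):z\in\{0,1\}^2\}\subseteq\Gamma_1.$$
For distinct $z,z'\in\{0,1\}^2$ we have
$$Q(z')-Q(z)-\omega(z,z')\equiv Q(z+z')\equiv1\pmod2.$$
So Lemma 4.1 applies with $d=2$, $m=2$, $K=4$, and $\gamma=3/2$. $\square$

### 5.2. The Symplectic Polar Space $W(2d-1,q)$, $q$ Fixed and Odd

For large rank we need many integer vectors whose symplectic products are small but non-zero. We index the vectors by binary strings and let the product detect the first position in which two strings differ. Comparing prefixes by random hashing is a standard device from communication protocols for the greater-than function [10].

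**Lemma 5.2.** *Let $k,r,h,b$ be positive integers with $b\geq3k\,2^{k/(hr)}$, and put $n=krb$. Then there are a set $X\subseteq\{0,1\}^k$ with $|X|=2^{k-1}$ and maps $v_1,\dots,v_h\colon X\to\mathbb Z^{2n}$ with the following property. For all distinct $x,y\in X$ there is an index $s$ such that*
$$0<|\omega(v_s(x),v_s(y))|<2r.$$

*Proof.* Label the standard hyperbolic pairs of $\mathbb Z^{2n}$ as $(e_{i,j,c},f_{i,j,c})$, where $1\leq i\leq k$, $1\leq j\leq r$, and $1\leq c\leq b$. For each $j$ and each binary string $u$ of length less than $k$, choose $c_j(u)\in\{1,\dots,b\}$ uniformly and independently at random. For $x\in\{0,1\}^k$, write $x_{<i}=x_1\cdots x_{i-1}$ and put
$$v(x)=\sum_{i=1}^k\sum_{j=1}^r\big(e_{i,j,c_j(x_{<i})}+x_i\,f_{i,j,c_j(x_{<i})}\big).$$
Then
$$\omega(v(x),v(y))=\sum_{(i,j):\ c_j(x_{<i})=c_j(y_{<i})}(y_i-x_i).$$

Fix $x\neq y$, and let $i_0$ be the first position in which they differ. The terms with $i<i_0$ vanish. All $r$ terms with $i=i_0$ occur, and they sum to $r$ or $-r$.

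Call $(i,j)$ a *collision* if $i>i_0$ and $c_j(x_{<i})=c_j(y_{<i})$. Each collision changes the sum by at most $1$. So if there are fewer than $r$ collisions, then $0<|\omega(v(x),v(y))|<2r$.

For $i>i_0$ the prefixes $x_{<i}$ and $y_{<i}$ are distinct, so $(i,j)$ is a collision with probability $1/b$. These events depend on disjoint sets of random choices and are therefore independent. Hence the probability of at least $r$ collisions is at most
$$\binom{kr}{r}b^{-r}\leq\left(\frac{3k}{b}\right)^r\leq2^{-k/h}.$$

Now take $h$ independent copies $v_1,\dots,v_h$ of $v$. Call a pair $\{x,y\}$ *bad* if it has at least $r$ collisions in every copy. A given pair is bad with probability at most $2^{-k}$. So the expected number of bad pairs is at most $\binom{2^k}{2}2^{-k}<2^{k-1}$.

Fix an outcome with fewer than $2^{k-1}$ bad pairs, and delete one string from each bad pair. More than $2^{k-1}$ strings remain, and any $2^{k-1}$ of them form a suitable set $X$. $\square$

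**Theorem 5.3.** *Let $q=p^h$ with $p$ an odd prime, and put $\rho=h(p-1)/2$. For every $d\geq2$, the polar space $W(2d-1,q)$ has a partial ovoid with at least*
$$\frac14\left(\frac{d}{16\rho^3(\log_2d)^2}\right)^{\rho}$$
*points.*

*Proof.* If $d<8\rho$, the stated number is less than $1$. So assume that $d\geq8\rho$. Let $k\geq1$ be the largest integer with
$$4\rho k^2\,2^{k/\rho}\leq d.$$
Apply Lemma 5.2 with $r=(p-1)/2$ and $b=\lceil3k\,2^{k/\rho}\rceil\leq4k\,2^{k/\rho}$. Then $hn=\rho kb\leq d$.

Choose a basis $\beta_1,\dots,\beta_h$ of $\mathbb F_q$ over $\mathbb F_p$. On $(\mathbb F_q^{2n})^h$ consider the non-degenerate alternating form
$$B\big((z_1,\dots,z_h),(z_1',\dots,z_h')\big)=\sum_{s=1}^h\beta_s\,\omega(z_s,z_s').$$
For $x\in X$, let $V(x)$ be the reduction of $(v_1(x),\dots,v_h(x))$ modulo $p$. The coordinates of $B(V(x),V(y))$ in our basis are the integers $\omega(v_s(x),v_s(y))$ modulo $p$. If $x\neq y$, one of these integers has absolute value strictly between $0$ and $p-1$. Hence $B(V(x),V(y))\neq0$.

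This gives a partial ovoid with $2^{k-1}$ points in $W(2hn-1,q)$, and therefore in $W(2d-1,q)$.

It remains to estimate $k$. As $2^{k/\rho}\leq d$, we have $k+1\leq2k\leq2\rho\log_2d$. The maximality of $k$ now gives
$$2^{(k+1)/\rho}>\frac{d}{4\rho(k+1)^2}\geq\frac{d}{16\rho^3(\log_2d)^2}.$$
Raising this to the power $\rho$ and dividing by $4$ completes the proof. $\square$

For fixed odd $q$, Theorems 2.1 and 5.3 place the size of the largest partial ovoid between $d^{\rho-o(1)}$ and $O(d^{2\rho})$. The exponent $\rho$ exceeds the exponent $h\log_2p$ of Example 2.2 whenever $p\geq7$.

### 5.3. The Symplectic Polar Space $W(2d-1,p)$, $d$ Fixed

The vectors of Lemma 5.2 can also serve as digits.

**Corollary 5.4.** *Let $d\geq7$, and put*
$$k=\left\lfloor\left(\frac{d-1}{6}\right)^{1/3}\right\rfloor,\qquad\gamma_d=\frac12+\frac{k-1}{2\log_2(2k)}.$$
*For every prime $p$, the polar space $W(2d-1,p)$ has a partial ovoid with more than $\big(p/(2(d+1)k^2)\big)^{\gamma_d}$ points.*

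*Proof.* Apply Lemma 5.2 with $h=1$, $r=k$, and $b=6k$. Then $n=6k^3\leq d-1$, so we may regard the vectors $v_1(x)$ as elements of $\mathbb Z^{2(d-1)}$. Their pairwise products are non-zero modulo $2k$. Now apply Lemma 4.1 with $D=\{(v_1(x),0):x\in X\}$, $m=2k$, and $K=2^{k-1}$. $\square$

The exponent $\gamma_d$ has order $d^{1/3}/\log d$, whereas Example 2.2 gives an exponent of at most $\log_2(2d)$.

## 6. Summary

The table compares our results with the earlier constructions known to us and with the classical upper bounds. Constant and logarithmic factors in the growing parameter are omitted. In the last row, $c$ is a positive absolute constant.

| Polar Space | Object | Earlier Examples | New Examples | Classical Upper Bound | Reference |
|---|---|---|---|---|---|
| $H(4,q^2)$ | partial spread | $q^3$ | $q^4$ | $q^5$ | Th. 3.5 |
| $Q^-(9,q)$, $q$ odd | partial spread | $q^3$ | $q^4$ | $q^5$ | Cor. 3.6 |
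| $Q(4,p)$, $p$ an odd prime | partial spread | $p$ | $p^{3/2}$ | $p^2$ | Th. 5.1 |
| $W(2d-1,p^h)$, $p\geq7$ and $h$ fixed | partial ovoid | $d^{h\log_2p}$ | $d^{h(p-1)/2}$ | $d^{h(p-1)}$ | Th. 5.3 |
| $W(2d-1,p)$, $d$ large and fixed | partial ovoid | at most $p^{\log_2(2d)}$ | $p^{c\,d^{1/3}/\log d}$ | $p^d$ | Cor. 5.4 |

## References

[1] A. Aguglia, A. Cossidente, and G. L. Ebert. Complete spans on Hermitian varieties. *Des. Codes Cryptogr.* 29, 2003.

[2] A. Blokhuis and G. E. Moorhouse. Some $p$-ranks related to orthogonal spaces. *J. Algebraic Combin.* 4, 1995.

[3] M. Ceria, J. De Beule, F. Pavese, and V. Smaldore. On large partial ovoids of symplectic and Hermitian polar spaces. *J. Combin. Des.* 31, 2023.

[4] A. Y. M. Chin. On non-commuting sets in an extraspecial $p$-group. *J. Group Theory* 8, 2005.

[5] B. N. Cooperstein. A note on tensor products of polar spaces over finite fields. *Bull. Belg. Math. Soc. Simon Stevin* 2, 1995.

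[6] J. De Beule, A. Klein, and K. Metsch. Substructures of finite classical polar spaces. In *Current Research Topics in Galois Geometry*. Nova Science, 2011.

[7] J. W. P. Hirschfeld and J. A. Thas. *General Galois Geometries*. Oxford University Press, 1991.

[8] Z. Hunter, C. Pohoata, J. Verstraete, and S. Zhang. Large point-line matchings and small Nikodym sets. Preprint, 2026.

[9] F. Ihringer. Cross-intersecting Erdős-Ko-Rado sets in finite classical polar spaces. *Electron. J. Combin.* 22(2), P2.49, 2015.

[10] E. Kushilevitz and N. Nisan. *Communication Complexity*. Cambridge University Press, 1997.

[11] S. E. Payne and J. A. Thas. *Finite Generalized Quadrangles*, second edition. European Mathematical Society, 2009.

[12] V. Pepe, L. Storme, and F. Vanhove. Theorems of Erdős–Ko–Rado type in polar spaces. *J. Combin. Theory Ser. A* 118, 2011.

[13] I. Z. Ruzsa. Difference sets without squares. *Period. Math. Hungar.* 15, 1984.

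[14] G. Tallini. Blocking sets with respect to planes in $\mathrm{PG}(3,q)$ and maximal spreads of a nonsingular quadric in $\mathrm{PG}(4,q)$. *Mitt. Math. Sem. Giessen* 201, 1991.

[15] J. A. Thas. Ovoids and spreads of finite classical polar spaces. *Geom. Dedicata* 10, 1981.

[16] L. Xu, T. Feng, and S. Yu. On the nonexistence of Steiner systems in finite classical polar spaces. arXiv:2612.10412, 2026.
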